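# Coherent Photoemission Weight of the Copper Oxide Plane under the Exact Local Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** The electron spectral weights are studied in the Gutzwiller-projected $d$-wave state, the mean-field theory of the $t$-$J$ model in which double occupancy is excluded exactly. For every doping $0<\delta<1$, and uniformly in the lattice size, we prove that the weight for adding an electron lies between two constant multiples of the BCS factor $u_{\bf k}^2$, and that the total coherent weight is bounded away from zero at every momentum. It follows that the momentum distribution jumps at the unrenormalized nodes and that the nodal quasiparticle has a finite photoemission weight. These properties were previously supported by simulations and by the Gutzwiller approximation.

&nbsp;

Angle-resolved photoemission on the superconducting copper oxides finds sharp quasiparticles near the nodes of a $d$-wave gap, together with a large incoherent background [1]. These materials are doped Mott insulators, and their planes are commonly described by the $t$-$J$ model, in which no site can hold two electrons [2]. The constraint removes all but an exponentially small part of the norm of a band state. A theory of photoemission must therefore show that a quasiparticle of finite weight survives it.

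Feng and Song [3] built the constraint into a mean-field theory by writing the electron as a holon times a pseudospin. Their spectral function is a convolution of two bands. It is a continuum without a quasiparticle pole, and its total weight is $1/2$ in place of the exact $(1+\delta)/2$. Later versions recover quasiparticles through an approximate recombination of charge and spin [4]. The constraint and the sum rule both become exact if one instead projects the mean-field state [2,5]. For the projected $d$-wave state, Paramekanti, Randeria and Trivedi found numerically a jump of the momentum distribution at the node [6], and the coherent weights have since been computed on lattices of a few hundred sites [7–9]. Exact identities and upper bounds are known [7,8], but to our knowledge no positive lower bound at a prescribed momentum. Such a bound is not automatic: Anderson argued that in the unpaired state the same projection makes the weight vanish [10]. In this paper we prove that the projected $d$-wave state has a finite coherent weight throughout the Brillouin zone, nodes included. No small parameter or decoupling is used.

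Take an $L\times L$ square lattice with $L$ even and $N=L^2$ sites, periodic along $x$ and antiperiodic along $y$. The Hamiltonian is

$$
H=-t\sum_{\langle ij\rangle\sigma}(C^\dagger_{i\sigma}C_{j\sigma}+h.c.)+J\sum_{\langle ij\rangle}{\bf S}_i\cdot{\bf S}_j , \tag{1}
$$

where $C_{i\sigma}=Pc_{i\sigma}P$ and $P=\prod_i(1-n_{i\uparrow}n_{i\downarrow})$. The projected state with $2m=(1-\delta)N$ electrons is

$$
\Psi_m=\frac{P}{m!}\Big(\sum_{\bf k}g_{\bf k}c^\dagger_{{\bf k}\uparrow}c^\dagger_{-{\bf k}\downarrow}\Big)^m|0\rangle ,\qquad u_{\bf k}^2=\frac1{1+|g_{\bf k}|^2}. \tag{2}
$$

For $d$-wave pairing,

$$
g_{\bf k}=\frac{\Delta_{\bf k}}{\xi_{\bf k}+\sqrt{\xi_{\bf k}^2+\Delta_{\bf k}^2}},\qquad \Delta_{\bf k}=\Delta(\cos k_x-\cos k_y). \tag{3}
$$

Here $\Delta\neq0$, and $\xi_{\bf k}$ is any continuous band that is positive at ${\bf Q}=(\pi,\pi)$. In practice $\Delta$ and $\xi_{\bf k}$ are chosen to minimize $\langle H\rangle$. Our bounds hold for all such choices, so the ratio $t/J$ is unrestricted.

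Since $Pc^\dagger P=Pc^\dagger$, the projected Bogoliubov quasiparticle states are proportional to $C^\dagger_{{\bf k}\sigma}\Psi_m$. Put $p_m=\|\Psi_m\|^2$ and $q_m=\|C^\dagger_{{\bf k}\uparrow}\Psi_m\|^2$. The substitution $c_{{\bf k}\uparrow}\to c_{-{\bf k}\downarrow}$, $c_{{\bf k}\downarrow}\to-c_{-{\bf k}\uparrow}$ preserves $P$ and $\Psi_m$, so $\|C^\dagger_{-{\bf k}\downarrow}\Psi_m\|^2=q_m$ as well. The coherent weights for adding and removing an electron [7–9] are then

$$
Z^+_m({\bf k})=\frac{q_m}{p_m},\qquad
Z^-_m({\bf k})=\frac{|\langle C^\dagger_{-{\bf k}\downarrow}\Psi_{m-1}|C_{{\bf k}\uparrow}\Psi_m\rangle|^2}{q_{m-1}\,p_m}. \tag{4}
$$

Let $n({\bf k})$ be the momentum distribution per spin. The Schwarz inequality gives $Z^-_m\le n({\bf k})$, and the algebra of the $C_{i\sigma}$ gives the known relations [7,8]

$$
n({\bf k})+Z^+_m({\bf k})=\frac{1+\delta}2,\qquad \frac1N\sum_{\bf k}Z^+_m({\bf k})=\delta . \tag{5}
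$$

We treat any complex function $g_{\bf k}$ that satisfies, with $\Gamma>0$, $g_0$ and $0<\theta<1$ independent of $L$,

$$
\frac1N\sum_{\bf k}\ln(1+|g_{\bf k}|^2)\le\Gamma,\qquad
\frac1N\sum_{\bf k}\ln\Big(1+\frac4{|g_{\bf k}-g_{{\bf k}+{\bf Q}}|^2}\Big)\le\Gamma, \tag{6a}
$$

$$
|g_{\bf k}|\le g_0\ \text{ for }|k_y-\pi|\le3\theta,\qquad |g_{\bf k}|\le L^3\ \text{ for all }{\bf k}. \tag{6b}
$$

Our result is the following. *For each $0<\delta<1$ there are positive constants $a_1,A_1,a_2,a_3$, depending only on $\delta,\Gamma,g_0,\theta$, such that for all large $L$*

$$
a_1u_{\bf k}^2\le Z^+_m({\bf k})\le A_1u_{\bf k}^2\quad\text{for all }{\bf k}, \tag{7a}
$$

$$
Z^-_m({\bf k})\ge a_2\quad\text{whenever }u_{\bf k}^2\le a_1/(4A_1), \tag{7b}
$$

$$
Z^+_m({\bf k})+Z^-_m({\bf k})\ge a_3\quad\text{for all }{\bf k}. \tag{7c}
$$

The $d$-wave function (3) satisfies (6). With $E_*=\max(\xi_{\bf k}^2+\Delta_{\bf k}^2)^{1/2}$ we have $|\Delta_{\bf k}|/2E_*\le|g_{\bf k}|\le2E_*/|\Delta_{\bf k}|$. Also $g_{\bf k}$ and $g_{{\bf k}+{\bf Q}}$ have opposite signs, so $|g_{\bf k}-g_{{\bf k}+{\bf Q}}|\ge|g_{\bf k}|$. Now

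$$
|\Delta_{\bf k}|=2\Big|\Delta\,\sin\frac{k_x+k_y}2\,\sin\frac{k_x-k_y}2\Big| ,
$$

and the modulus of each sine takes the values $\sin[\pi(j+\frac12)/L]$, $j=0,\dots,L-1$, equally often. These values are at least $1/L$ and their product is $2^{1-L}$. This gives (6a) and the second part of (6b). On the line $k_y=\pi$ the gap vanishes only at ${\bf Q}$, where $\xi>0$. The denominator in (3) is therefore positive on a strip around this line, which gives the first part.

The difficulty is that $g_{\bf k}$ diverges along the occupied part of the zone diagonals, which ends at the nodes. In the infinite lattice it is not even square integrable. We first show that $Z^+$ at any doping is comparable to its value in a dilute ensemble. In that ensemble we write $Z^+$ as an averaged resolvent, and bound it with a trial function whose correction avoids the singular momenta exactly.

Let $e_{\bf k}(i)=N^{-1/2}e^{i{\bf k}\cdot{\bf r}_i}$, and let $g$ also denote the $N\times N$ matrix with $ge_{\bf k}=g_{\bf k}e_{\bf k}$. Consider a configuration with up spins on a set $X$ and down spins on a disjoint set $Y$. Up to a sign, its amplitude in $\Psi_m$ is the minor $\det g_{XY}$. Its amplitude in $C^\dagger_{{\bf k}\uparrow}\Psi_m$ is the minor with the extra column $e_{\bf k}$. Give site $i$ the fugacity $z_i$ and define

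$$
{\cal P}=\sum_{X\cap Y=\emptyset}|\det g_{XY}|^2\prod_{i\in X\cup Y}z_i,\qquad
{\cal Q}=\sum_{X\cap Y=\emptyset}|\det(g_{XY},e_{\bf k}|_X)|^2\prod_{i\in X\cup Y}z_i , \tag{8}
$$

with $|X|=|Y|$ in ${\cal P}$ and $|X|=|Y|+1$ in ${\cal Q}$. We claim that

$$
{\cal P}\neq0\quad\text{and}\quad{\cal P}+s{\cal Q}\neq0\qquad\text{if }{\rm Re}\,s>0\text{ and all }{\rm Re}\,z_i>0 . \tag{9}
$$

To see this, let $g'=(g,e_{\bf k})$, ${\sf z}={\rm diag}(z_i)$ and ${\sf z}'={\rm diag}(z_i,s)$. By the Cauchy–Binet formula, the analogue of ${\cal P}+s{\cal Q}$ with $X$ and $Y$ allowed to overlap is

$$
\det(1+{\sf z}g'{\sf z}'g'^\dagger)=\det{\sf z}\,\det{\sf z}'\,
\det\begin{pmatrix}{\sf z}^{-1}&g'\\-g'^\dagger&{\sf z}'^{-1}\end{pmatrix}. \tag{10}
$$

The last matrix has a positive definite Hermitian part, so (10) does not vanish.

Projection deletes the terms containing $z_i^2$, one site at a time. That this preserves the absence of zeros is the mechanism of the Heilmann–Lieb theorem [11], and we recall the argument. Fix the other variables in the right half-plane and write the polynomial as $B_0+B_1z_i+B_2z_i^2$. As a polynomial in the other variables, $B_0$ has constant term 1 and is a limit of zero-free functions. Hence $B_0\ne0$ by Hurwitz's theorem. The quadratic thus equals $B_0(1+\alpha z_i)(1+\alpha'z_i)$ with ${\rm Re}\,\alpha,{\rm Re}\,\alpha'\ge0$. Its truncation $B_0[1+(\alpha+\alpha')z_i]$ again has no zero with ${\rm Re}\,z_i>0$. Repeating this at every site proves the second statement in (9). The first follows in the same way without the extra column.

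Now set all $z_i=z$ and $\zeta=z^2$. Then ${\cal P}=p(\zeta)=\sum_mp_m\zeta^m$ and ${\cal Q}=zq(\zeta)$, where $q(\zeta)=\sum_mq_m\zeta^m$ and $p_0=q_0=1$. By (9), $p(\zeta)=\prod_\alpha(1+\lambda_\alpha\zeta)$ with $\lambda_\alpha>0$, and $zq(z^2)/p(z^2)$ has nonnegative real part for ${\rm Re}\,z>0$. A real odd rational function with this property has only simple poles, on the imaginary axis or at infinity, with positive residues [12]. Therefore

$$
R(\zeta)\equiv\frac{q(\zeta)}{p(\zeta)}=\sum_\alpha\frac{w_\alpha}{1+\lambda_\alpha\zeta},\qquad w_\alpha\ge0,\quad\sum_\alpha w_\alpha=1, \tag{11}
$$

where a term with $\lambda_0=0$ is allowed. Comparing term by term gives, for any $\zeta,\zeta_*>0$,

$$
\min(1,\zeta_*/\zeta)\le R(\zeta)/R(\zeta_*)\le\max(1,\zeta_*/\zeta). \tag{12}
$$

To pass to a fixed particle number, put $\zeta_m=p_{m-1}/p_m$. Real-rooted polynomials with nonnegative coefficients have log-concave coefficients, so $\zeta_m$ is nondecreasing. Fix $\alpha$ and let $\tilde p_m$ be the coefficients of $p(\zeta)/(1+\lambda_\alpha\zeta)$, so that $p_m=\tilde p_m+\lambda_\alpha\tilde p_{m-1}$. Log-concavity of $\tilde p_m$ gives $p_{m-1}\tilde p_m\le p_m\tilde p_{m-1}$ and $p_{m+1}\tilde p_{m-1}\le p_m\tilde p_m$. That is, $\zeta_m\le\tilde p_{m-1}/\tilde p_m\le\zeta_{m+1}$. The term $\alpha$ contributes $w_\alpha/(1+\lambda_\alpha\tilde p_{m-1}/\tilde p_m)$ to $q_m/p_m$, and so

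$$
R(\zeta_{m+1})\le Z^+_m({\bf k})\le R(\zeta_m). \tag{13}
$$

The fugacities in (13) stay bounded as $L$ grows. Dropping the constraint gives $p_m\le p(1)\le\det(1+gg^\dagger)\le e^{\Gamma N}$. For a lower bound, keep only configurations with $X$ in one sublattice and $Y$ in the other. That block of $g$ has $N/2$ singular values $|g_{\bf k}-g_{{\bf k}+{\bf Q}}|/2$, one for each pair $\{{\bf k},{\bf k}+{\bf Q}\}$. By Cauchy–Binet, $p_{N/2-1}$ is at least the product of the squares of any $N/2-1$ of them, so $p_{N/2-1}\ge e^{-\Gamma N/2}$ by (6a). Monotonicity gives $\zeta_{m-1}^{\,m-1}\ge1/p_{m-1}$ and $\zeta_{m+1}^{\,N/2-1-m}\le p_m/p_{N/2-1}$. Once $\delta N$ and $(1-\delta)N$ are at least 4, this yields

$$
e^{-4\Gamma/(1-\delta)}\le\zeta_{m-1}\le\zeta_m\le\zeta_{m+1}\le e^{6\Gamma/\delta}. \tag{14}
$$

The second condition in (6a) is used only here. Since one singular value may be omitted, (14) also holds when a single $g_{\bf k}$ is replaced by zero.

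By (12)–(14), it suffices to estimate $R$ at one fugacity $\zeta_*$ that is independent of $L$. Draw $(X,Y)$ with probability $|\det g_{XY}|^2\zeta_*^{|X|}/p(\zeta_*)$. Split the lattice into sets $U\supset X$ and $D\supset Y$ by assigning each empty site independently to $U$ with probability $b$, and to $D$ otherwise. Random splittings of this kind also occur in the theory of matrix pavings [13].

Let $h=g_{UD}$ and $\kappa=\zeta_*/[b(1-b)]$. Summing over $X\subset U$ and $Y\subset D$ shows that $U$ has probability

$$
b^{|U|}(1-b)^{|D|}\det(1+\kappa hh^\dagger)/p(\zeta_*).
$$

Put $e=e_{\bf k}|_U$. The coefficient of $s$ in $\det(1+\kappa hh^\dagger+see^\dagger)$ is the sum of $\kappa^{|Y|}|\det(g_{XY},e_{\bf k}|_X)|^2$ over $X\subset U$ and $Y\subset D$. Summing over $U$ with weight $b^{|U|}(1-b)^{|D|}$ turns $\kappa^{|Y|}$ into $b\,\zeta_*^{|Y|}$. Hence

$$
R(\zeta_*)=b^{-1}\,\mathbb E\,F,\qquad F=\langle e|(1+\kappa hh^\dagger)^{-1}|e\rangle\le1 . \tag{15}
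$$

The constraint has now been replaced by an exact average with positive weights. For any nonzero $\psi$ supported in $U$ and any $\chi$ supported in $D$, the two variational principles for the resolvent give

$$
\frac{|\langle e_{\bf k}|\psi\rangle|^2}{\|\psi\|^2+\kappa\|g^\dagger\psi\|^2}\le F\le\|e-h\chi\|^2+\kappa^{-1}\|\chi\|^2 . \tag{16}
$$

We choose the parameters so that one of the two sets is sparse. Take $0<\beta\le\theta/4$ with $(4{\rm e}/\beta)^\beta\le e^{\theta/8}$, where ${\rm e}$ is Euler's number, and put

$$
\epsilon=e^{-16/\beta},\qquad\zeta_*=e^{-\Gamma/\epsilon^2}. \tag{17}
$$

By translation invariance all sites are occupied with the same probability $\rho$. Convexity of $\ln p$ in $\ln\zeta$, together with $p(\zeta_*)\ge1$, gives $\frac12\rho N\ln(1/\zeta_*)\le\ln p(1)\le\Gamma N$. Thus $\rho\le2\epsilon^2$.

Let $n_T$ be the number of electrons in a set $T$. By (9), the polynomial $\mathbb E\,\tau^{n_T}$ has no zeros with ${\rm Re}\,\tau>0$. It therefore splits into linear and quadratic factors with nonnegative coefficients, so $n_T$ is distributed as a sum of independent variables $\eta\in\{0,1,2\}$, as in Ref. [14]. For $\tau\ge1$ we have $\tau^\eta\le1+\eta\tau^2/2$, whence $\mathbb E\,\tau^{n_T}\le e^{\rho|T|\tau^2/2}$. At $\tau=1/\epsilon$ this is at most $e^{|T|}$.

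Define $W=D$ if $b=1-\epsilon$, and $W=U$ if $b=\epsilon$. In both cases each empty site joins $W$ independently with probability $\epsilon$. This contributes a factor of at most 2 per site, so

$$
\mathbb E\,\epsilon^{-|W\cap T|}\le e^{2|T|}\qquad\text{for every set }T. \tag{18}
$$

We next construct the trial function. Of the two intervals of half-width $\theta$ centered at $\pi\pm2\theta$, at least one does not contain $k_y$ modulo $2\pi$. Call its center $k_0$. We shall find an event ${\cal E}$ of probability at least $1-e^{-L}$, and on it a function $\varphi$ built only from plane waves $e_{{\bf k}'}$ with $|k'_y-k_0|\le\theta$, such that

$$
e_{\bf k}+\varphi=0\ \text{ on }W,\qquad\mathbb E\big[\|\varphi\|^2\,1_{\cal E}\big]\le A, \tag{19}
$$

where $A$ depends only on $\theta$. This is a band-limited interpolation problem of the type studied by Beurling [15]. The random set $W$ contains arbitrarily long clusters as $L\to\infty$, so we adapt the interpolating functions to the local density.

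Work on one column of the lattice, and extend its part of $W$ periodically to a subset $\tilde W$ of the integers. Choose an integer $r_0$ such that $\lfloor\theta r/4\rfloor\ge2$ and $3r^2e^{-\theta r/8}\le1/8$ for all $r\ge r_0$. For each integer $j$, let $r_j$ be the least integer $r\ge r_0$ for which $[j-r,j+r]$ contains at most $\beta r$ points of $\tilde W$. By (18) and Markov's inequality,

$$
{\rm Prob}(r_j>r)\le\epsilon^{\beta r}e^{2(2r+1)}\le e^{-10r},\qquad r_0\le r<L/2 . \tag{20}
$$

Let ${\cal E}$ be the event that $r_j<L/2$ at every site of every column. It fails with probability at most $Ne^{-5L+10}\le e^{-L}$ for large $L$. Equation (20) also bounds $\mathbb E[e^{4r_j}1_{\cal E}]$ by a constant depending only on $\theta$.

Assume ${\cal E}$. For $j\in\tilde W$ put $r=r_j$ and $\ell=\lfloor\theta r/4\rfloor$. Let $j_1,\dots,j_\nu$ be the other points of $\tilde W$ within distance $r$ of $j$, so that $\nu\le\beta r$. Define

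$$
f_j(y)=e^{ik_0(y-j)}\left[\frac{\sin(3(y-j)/r)}{3(y-j)/r}\right]^{\ell}\ \prod_{\mu=1}^{\nu}\frac{\sin((y-j_\mu)/r)}{\sin((j-j_\mu)/r)} . \tag{21}
$$

Then $f_j(j)=1$ and $f_j(j_\mu)=0$. The Fourier transform of $f_j$ is supported within $(3\ell+\nu)/r\le\theta$ of $k_0$.

Each denominator in the product has modulus at least $|j-j_\mu|/2r$. Each distance $|j-j_\mu|$ occurs at most twice, so $\prod_\mu|j-j_\mu|\ge\nu!/2^\nu$. The product in (21) is therefore bounded by $(4{\rm e}r/\nu)^\nu\le(4{\rm e}/\beta)^{\beta r}\le e^{\theta r/8}$. Using $3^{-\ell}\le3e^{-\theta r/4}$ and the choice of $r_0$, we obtain

$$
|f_j(y)|\le e^{\theta r_j/8}\ \text{ for all }y,\qquad|f_j(y)|\le\frac1{8|y-j|^2}\ \text{ for }|y-j|>r_j . \tag{22}
$$

The matrix $f_j(y)$, with $y,j\in\tilde W$, has unit diagonal. By (22) and the prescribed zeros, its off-diagonal absolute row sums are at most $\pi^2/24<1/2$. The equations

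$$
\sum_{j\in\tilde W}d_jf_j(y)=-e^{ik_yy},\qquad y\in\tilde W,
$$

thus have a unique bounded solution, and $|d_j|\le2$. Uniqueness gives $d_{j+L}=-d_j$, so $\phi=\sum_jd_jf_j$ obeys the antiperiodic boundary condition. By Poisson summation, $\phi$ contains only lattice momenta within $\theta$ of $k_0$. Finally, (22) gives

$$
|\phi(y)|\le1+2\sum_{j\in\mathbb Z}e^{2r_j-|y-j|}. \tag{23}
$$

Minkowski's inequality and the bound on $\mathbb E[e^{4r_j}1_{\cal E}]$ now show that $\mathbb E[|\phi(y)|^21_{\cal E}]\le A$. Writing $\phi_x$ for the function on column $x$, we obtain (19) with $\varphi(x,y)=N^{-1/2}e^{ik_xx}\phi_x(y)$.

By construction $\varphi$ is orthogonal to $e_{\bf k}$. By (6b), both $\|g\varphi\|$ and $\|g^\dagger\varphi\|$ are at most $g_0\|\varphi\|$, however large $g$ is on the diagonals.

First take $b=1-\epsilon$. Then $\psi=e_{\bf k}+\varphi$ is supported in $U$. With probability at least $1/2$, the event ${\cal E}$ holds and $\|\varphi\|^2\le4A$. Equations (15) and (16) give

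$$
R(\zeta_*)\ge\frac{1/2}{1+\kappa|g_{\bf k}|^2+4A(1+\kappa g_0^2)} . \tag{24}
$$

Next take $b=\epsilon$ and suppose $g_{\bf k}\neq0$. Then $\chi=(e_{\bf k}+\varphi)/g_{\bf k}$ is supported in $D$, and $e-h\chi=-(g\varphi)|_U/g_{\bf k}$. Using $F\le1$ outside ${\cal E}$, we find

$$
R(\zeta_*)\le\frac1\epsilon\left[\frac{g_0^2A+\kappa^{-1}(1+A)}{|g_{\bf k}|^2}+e^{-L}\right]. \tag{25}
$$

For large $L$ we have $e^{-L}\le|g_{\bf k}|^{-2}$ by (6b), and $R\le1$ by (11). Hence $a_0u_{\bf k}^2\le R(\zeta_*)\le A_0u_{\bf k}^2$, with $a_0$ and $A_0$ depending only on $\Gamma,g_0,\theta$. Equations (12)–(14) now prove (7a), with

$$
a_1=a_0\zeta_*e^{-6\Gamma/\delta},\qquad A_1=A_0e^{4\Gamma/(1-\delta)} . \tag{26}
$$

The same bounds hold for $Z^+_{m-1}$, and for the pair function in which $g_{\bf k}$ is replaced by zero.

We turn to the removal weight, which is the quantity seen in photoemission. Let $\Psi^0_m$ be the state (2) with $g_{\bf k}$ replaced by zero at the given ${\bf k}$. The exclusion principle gives

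$$
\Psi_m=\Psi^0_m+g_{\bf k}C^\dagger_{{\bf k}\uparrow}C^\dagger_{-{\bf k}\downarrow}\Psi_{m-1},\qquad C^\dagger_{{\bf k}\uparrow}\Psi_m=C^\dagger_{{\bf k}\uparrow}\Psi^0_m . \tag{27}
$$

The two states therefore have the same $q_m$. Applying (7a) to both gives $\|\Psi_m^0\|^2/p_m\le A_1u_{\bf k}^2/a_1$. If $u_{\bf k}^2\le a_1/(4A_1)$, then $\|\Psi^0_m\|\le\frac12\|\Psi_m\|$, and the scalar product of (27) with $\Psi_m$ yields

$$
|g_{\bf k}|\,|\langle C^\dagger_{-{\bf k}\downarrow}\Psi_{m-1}|C_{{\bf k}\uparrow}\Psi_m\rangle|\ge p_m/2 .
$$

Substituting in (4),

$$
Z^-_m({\bf k})\ge\frac{p_m}{4|g_{\bf k}|^2q_{m-1}}=\frac1{4\zeta_m|g_{\bf k}|^2Z^+_{m-1}({\bf k})}\ge\frac{e^{-6\Gamma/\delta}}{4A_1}\equiv a_2 . \tag{28}
$$

This is (7b). At all other momenta (7a) gives $Z^+_m\ge a_1^2/(4A_1)$. Thus (7c) holds with $a_3=\min\{a_2,\,a_1^2/(4A_1)\}$, and the proof is complete.

The consequences for the $d$-wave state are immediate. Let lattice momenta ${\bf k}_L$ tend to a point ${\bf k}$ of a zone diagonal as $L\to\infty$. Then $u^2_{{\bf k}_L}\to0$ if $\xi_{\bf k}<0$, and $u^2_{{\bf k}_L}\to1$ if $\xi_{\bf k}>0$. Equations (5) and (7) give

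$$
\lim n({\bf k}_L)=\frac{1+\delta}2,\qquad\liminf Z^-_m({\bf k}_L)\ge a_2\qquad(\xi_{\bf k}<0), \tag{29a}
$$

$$
\limsup n({\bf k}_L)\le\frac{1+\delta}2-a_1\qquad(\xi_{\bf k}>0). \tag{29b}
$$

The constants do not depend on the distance to the node. The momentum distribution therefore jumps by at least $a_1$ exactly where $\xi_{\bf k}$ changes sign, which establishes the discontinuity found in the simulations [6,8]. The photoemission weight stays finite along the whole occupied diagonal, up to the node. Any infinite-volume limit of $Z^+$ obeys (7a) almost everywhere and so cannot be continuous at a node. The equal-time electron Green's function is consequently not absolutely summable.

Now consider the spectral function and the density of states. As in Refs. [7–9], take the projected quasiparticles to be the low-lying excitations, and let $E_{\bf k}>0$ be their energies. The coherent part of the spectral function is

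$$
A_{\rm coh}({\bf k},\omega)=2\pi\big[Z^+_m({\bf k})\,\delta(\omega-E_{\bf k})+Z^-_m({\bf k})\,\delta(\omega+E_{\bf k})\big]. \tag{30}
$$

By (7c), its weight is nonzero at every momentum in the thermodynamic limit. Define $\rho_{\rm coh}(\omega)=N^{-1}\sum_{\bf k}A_{\rm coh}({\bf k},\omega)$ and $\rho_0(\omega)=2\pi N^{-1}\sum_{\bf k}\delta(\omega-E_{\bf k})$. For $\omega>0$,

$$
a_3\,\rho_0(\omega)\le\rho_{\rm coh}(\omega)+\rho_{\rm coh}(-\omega)\le\frac{1+\delta}2\,\rho_0(\omega), \tag{31}
$$

whatever the dispersion. The residues thus cannot change the low-energy power law of the symmetrized coherent density of states. Equation (13) shows in addition that, for a fixed pair function, $Z^+({\bf k})$ is a nondecreasing function of the doping at every momentum.

In summary, the mean-field theory that imposes the local constraint exactly has a quasiparticle of finite weight at every momentum and every doping, and its nodal discontinuity lies at the unrenormalized position. The result concerns the projected variational states. It does not show that they are eigenstates of (1), and it does not determine $E_{\bf k}$. The constants are also far from optimal: our lower bounds are exponentially small in $1/\delta$, whereas the simulations indicate a nodal weight proportional to $\delta$ [6].

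We close with three related recent works. Petrica [16] proved a Lee–Yang theorem for a partial projection that suppresses empty and doubly occupied sites alike, and obtained bounds on spin correlations that diverge as the projection becomes complete. Wan and Jian [17] showed that an on-site weight of finite strength, arising from dephasing, preserves the decay exponents of a Gaussian state. Sarma, Xu and Wang [18] gave a field-theoretic argument that Dirac fermions survive projection onto a fixed local charge. In the present problem double occupancy is removed completely while holes remain, and the zero-free variable is the electron fugacity. This is what allows the estimate (19), made in a dilute ensemble, to be carried to any doping without weakening the constraint.
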